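\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Su}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}

\title[Blossoming bijections for hypermaps of any surface]{Blossoming bijections for pointed maps\\ and for hypermaps of any surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do\l{}\k{e}ga and Lepoutre encoded the bipartite pointed maps of an arbitrary surface by one-face blossoming maps. We remove the bipartiteness assumption, and then pass from maps to hypermaps: on every surface, orientable or not, we give a blossoming bijection that records the degrees of both the dark and the light faces. On the sphere it produces the trees of Bousquet-M\'elou and Schaeffer.

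On a non-orientable surface the bijection uses a second kind of stems, confined to the twisted part of the core. We prove that these stems cannot be avoided. As an application, we obtain an explicit formula for hypermaps of the projective plane with both degree distributions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{map} is a graph drawn on a closed surface so that it cuts the surface into discs. A \emph{hypermap} is a map whose faces are colored dark and light, with different colors on the two sides of each edge. Counting hypermaps by the degrees of their dark faces and of their light faces contains the enumeration of maps by face degrees (take all dark faces of degree $2$). After a change of variables it also contains the Ising model on maps \cite{BMS}.

\subsection{Bijections -- from the sphere to other surfaces}

Schaeffer \cite{Sch} encoded planar Eulerian maps by trees with dangling halfedges, called blossoming trees. His construction was extended to all planar maps by Bouttier, Di~Francesco and Guitter \cite{BDG02}, and to planar hypermaps by Bousquet-M\'elou and Schaeffer \cite{BMS}. A general planar scheme is given in \cite{AP}. Albenque, M\'enard and Tokka \cite{AMT} recently fitted the bijection of \cite{BMS} into this scheme, and proposed higher genus as a next step.

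On orientable surfaces, Lepoutre \cite{Lep} gave blossoming bijections for rooted maps, bipartite or not. Hypermaps are covered there by bijections of another type, with labeled mobiles \cite{BDG04,Cha}.

Less is known without orientability. There are labeled bijections for bipartite quadrangulations \cite{CD17} and for general maps \cite{Bet}. In the latter the constraints on the labels are global, except for triangulations and quadrangulations. Do\l{}\k{e}ga and Lepoutre \cite{DL} found a blossoming bijection with a local rule for \emph{bipartite} pointed maps of any surface. Each of these bijections controls a single degree distribution. Non-orientable hypermaps with both distributions satisfy functional equations \cite{CD22}, but we know of no earlier encoding of them by one-face maps of the same surface.

\subsection{Pointed maps}

A \emph{blossoming map} is a rooted map with one face, carrying dangling halfedges called \emph{stems}. Each stem is a \emph{bud} or a \emph{leaf}, and there are as many buds as leaves. Stems count in the degree of a vertex. The tour of the face, started at the root, passes each stem once and runs along each edge twice. These two passages are the \emph{sides} of the edge, and we write $s<s'$ if $s$ comes first. The \emph{closure} matches buds with leaves as opening and closing parentheses, in the cyclic order of the tour.

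Give the root corner the label $\lambda=0$, add $1$ at each bud and subtract $1$ at each leaf. The label is constant along a side.

\begin{theorem}\label{thm:maps}
Let $\Su$ be any surface. Closure followed by duality is a bijection from the blossoming maps of $\Su$ in which the sides $s<s'$ of each edge satisfy
\[ \lambda(s)-\lambda(s')\in\{0,1\} \]
to the pointed maps of $\Su$. Vertices of degree $k$ become faces of degree $k$, and leaves correspond to the non-pointed vertices. Up to an additive constant, the labels are the distances from the pointed vertex. The map is bipartite if and only if the difference $0$ never occurs.
\end{theorem}

The bipartite case is the main theorem of \cite{DL}, where black and white vertices are read from the parity of the labels.

\subsection{Hypermaps}

The known bijections for hypermaps measure distances along edges that have the dark face on a prescribed side. This has no global meaning on a non-orientable surface. We let the spanning tree carry the orientation of the root as it grows, and we allow it to cross an edge the wrong way at an infinite cost.

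A blossoming map is \emph{bicolored} if its vertices are properly colored dark and light. A stem has the color of its vertex. Dark buds and light leaves are \emph{short} and have length $1$. Light buds and dark leaves are \emph{long} and have length $\omega$. Here $\omega$ is a symbol larger than every integer, so that $\Z+\omega\Z$ is an ordered group. The label $\lambda$ now increases at a bud, and decreases at a leaf, by the length of the stem. A side $s$ has length $a(s)=1$ if the tour runs along it from dark to light, and $a(s)=\omega$ otherwise. An edge is \emph{twisted} if its two sides are run in the same direction.

\begin{definition}
A bicolored blossoming map is \emph{well-rooted} if
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} each bud is matched with a leaf that comes later in the tour and has the other color;
\item\label{W2} the sides $s<s'$ of each edge satisfy $-a(s)<\lambda(s)-\lambda(s')\le a(s')$.
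\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:hyper}
Let $\Su$ be any surface. Closure followed by duality is a bijection from the well-rooted bicolored blossoming maps of $\Su$ to the rooted hypermaps of $\Su$. Dark (resp.\ light) vertices of degree $k$ become dark (resp.\ light) faces of degree $k$, and leaves correspond to the non-root vertices.

Moreover, every long stem is attached to an endpoint of a twisted edge.
\end{theorem}

Twisted edges lie on cycles, and orientable surfaces have none. So on an orientable surface all buds are dark, all leaves are light, and the color condition in \ref{W1} holds automatically. On the sphere, \ref{W2} says that the number of leaves minus the number of buds is at least $0$ in a subtree with a light top vertex, and at most $1$ in a subtree with a dark one. These are the charge conditions of \cite{BMS}.

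One would like to have such a statement, with short stems only, on every surface. This is impossible, whatever rule is imposed on the edges.

\begin{theorem}\label{thm:sharp}
Let $\Su$ be non-orientable and $k\ge1$. There is a hypermap of $\Su$ such that every bicolored blossoming map whose closure is dual to it, for any choice of root, has at least $k$ buds of each color.
\end{theorem}

\subsection{Enumeration}

Long stems do not prevent exact enumeration, as we show for the projective plane. Give a weight $t$ to each vertex of a hypermap, $d_k$ to each dark face of degree $k$, and $w_k$ to each light face of degree $k$. The formula uses two planar ingredients. The first is the pair of tree series of \cite{BMS}, defined by
\begin{equation}\label{eq:trees}
x(z)=\frac tz+\Big[\sum_k d_k\,y(z)^{k-1}\Big]_{\ge-1},\qquad
y(z)=z+\Big[\sum_k w_k\,x(z)^{k-1}\Big]_{\le0},
\end{equation}
where the brackets keep the indicated powers of $z$. The second is the series $H_{ij}$, for $i,j\ge1$, of planar hypermaps with a marked directed edge whose dark and light incident faces have degrees $i$ and $j$. These two faces get no weight. Put $H_{00}=1$, and $H_{i0}=H_{0i}=0$ for $i\ge1$. With $\Delta_k(\alpha,\beta)=\sum_{i+j=k-2}\alpha^i\beta^j$, define
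\begin{align*}
K(z_1,z_2)&=\sum_{i,j\ge0}\ \sum_{k,l\ge2}H_{ij}\,d_{k+i}\,w_{l+j}\,
\Delta_k\big(y(z_1),y(z_2)\big)\,\Delta_l\big(x(z_1),x(z_2)\big),\\
\kappa(\xi)&=\sum_{j\in\Z}\Big(\xi^{2j}\,[z_1^jz_2^j]K+\xi^{2j+1}\,[z_1^{j+1}z_2^j]K\Big).
\end{align*}

\begin{theorem}\label{thm:rp2}
Let $L$ be the series of hypermaps of the projective plane rooted at a light corner, in which a root face of degree $k$ has weight $w_{k+1}$ instead of $w_k$. Then
\[ L=[\xi^{-1}]\,\log\frac1{1-\kappa(\xi)}. \]
\end{theorem}

The series $L$ determines the number of hypermaps of the projective plane with any two prescribed degree distributions, and it is algebraic when the degrees are bounded (Corollary~\ref{cor:alg}).

Our results have two limits. Theorem~\ref{thm:hyper} measures distances from the root vertex, and with the same lengths it does not extend to an arbitrary pointed vertex on non-orientable surfaces (Remark~\ref{rem:pointed}). Also, we do not obtain a closed formula for non-orientable surfaces other than the projective plane.

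\subsection{Organization of the paper}

Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:bij} constructs the bijections from two results on spanning trees, both valid for arbitrary positive lengths. Section~\ref{sec:long} studies long stems, and Section~\ref{sec:enum} contains the enumeration.

\section{Definitions}\label{sec:def}

Surfaces are compact, connected and without boundary. Maps have at least one edge, may have loops and multiple edges, and are considered up to homeomorphism. A blossoming map may be a single vertex with stems. A map is \emph{rooted} at a corner together with a direction of rotation around its vertex. A \emph{pointed} map is a rooted map with a distinguished vertex $p$. We write $\bar h$ for the other half of the edge containing the halfedge $h$. In a hypermap a corner has the color of its face. Colors alternate around each vertex, so all vertex degrees are even.

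Let $A$ be a subtree of a rooted map that contains the root vertex. A small neighborhood of $A$ is a disc, which the root orients. This gives an \emph{orientation} to every vertex of $A$. The \emph{tour} of $A$ follows the boundary of the disc, starting from the root corner. It \emph{meets} each halfedge $h$ incident to a vertex of $A$ exactly once, arriving from a corner that we call the \emph{approach corner} of $h$. It then runs along the edge of $h$ if this edge is in $A$, and crosses $h$ otherwise. We write $h<h'$ if $h$ is met before $h'$. The following two properties are immediate.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Enlarging $A$ changes neither the orientations of its vertices nor the relative order of the halfedges incident to them.
\item\label{T2} Suppose that an edge of $A$ is first met at $h$. The halfedges incident to the vertices that this edge separates from the root vertex in $A$ form an interval, which begins immediately after $h$.
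\end{enumerate}

\section{Bijection}\label{sec:bij}

\subsection{Opening and closure}

Let $T$ be a spanning tree of a pointed map $m$, directed away from $p$. The \emph{opening} of $m$ along $T$ is obtained from the dual map by cutting each edge dual to an edge of $T$ into two stems. This merges the faces of the dual along a tree, so the result $u$ is a one-face map of the same surface. Its corners are those of $m$, and the tour of its face is the tour of $T$. More precisely:
\begin{itemize}
\item A halfedge $h$ of an edge of $T$ corresponds to a stem, attached to the face that contains the approach corner of $h$. We make it a bud if $h$ is the tail of its edge, and a leaf otherwise.
\item Any other halfedge $h$ corresponds to a side of the dual edge. This side is run starting from the face that contains the approach corner of $h$.
\end{itemize}

The closure repeatedly joins a bud, by a chord drawn in the face, to a leaf that follows it immediately among the stems not yet joined. As for any cyclic word of parentheses, the result does not depend on the order of these operations. The next lemma is classical; compare \cite{Lep,DL}.

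\begin{lemma}\label{lem:open}
Opening is a bijection from pointed maps of $\Su$ with a spanning tree to blossoming maps of $\Su$. Its inverse is closure followed by duality. The vertex $p$ is the root vertex if and only if each bud is matched with a later leaf.
\end{lemma}

\begin{proof}
The chords cut a disc into regions, so their duals form a spanning tree of the dual map. Each step of the closure cuts off one region, on the arc from the bud to the leaf. Direct the dual of the chord towards this region. Every region then has one incoming edge, except the region left at the end, which we call $p$. The tree is thus directed away from $p$, and opening along it gives back the blossoming map.

Conversely, start from $(m,T)$. A vertex other than $p$ with no child gives a bud immediately followed by a leaf. Removing such vertices one at a time shows that the closure restores the edges dual to $T$ and ends with the region $p$. Finally, the root corner lies in $p$ if and only if no arc from a bud to its leaf contains it.
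\end{proof}

\subsection{Good trees}

Suppose that each halfedge $h$ has a \emph{length} $a(h)>0$ in an ordered abelian group. The \emph{height} $\ell(v)$ of a vertex is the sum of the lengths of the tails of the edges on the path of $T$ from $p$ to $v$. Corners and halfedges have the height of their vertex. We say that $T$ is \emph{good} if every halfedge $h$ of an edge outside $T$ satisfies
\begin{equation}\label{eq:good}
\ell(\bar h)\le\ell(h)+a(h),\qquad\text{with equality only if }\bar h<h .
\end{equation}
For an edge with halfedges $h<h'$, the two conditions \eqref{eq:good} together read
\begin{equation}\label{eq:good2}
-a(h)<\ell(h)-\ell(h')\le a(h').
\end{equation}
We write $D_v$ for the set consisting of $v$ and its descendants in $T$.

\begin{proposition}\label{prop:static}
For any fixed lengths, a pointed map has exactly one good tree. Its heights are the distances from $p$.
\end{proposition}

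The tree is chosen by the lexicographic rule of \cite{DL}. Describing trees by the end at which the tour first meets the other edges is an idea of Bernardi \cite{Ber}; see also the Jaeger trees of \cite{KT}.

\begin{proof}
Let $\delta(v)$ be the least length of a path from $p$ to $v$, where leaving a vertex through $h$ costs $a(h)$. In a good tree the inequality in \eqref{eq:good} holds for all halfedges, so $\ell\le\delta$. Since $\ell$ is the length of a path, $\ell=\delta$.

Call an edge an \emph{arc}, with tail $h$ and head $\bar h$, if $\delta(\bar h)=\delta(h)+a(h)$. The trees with $\ell=\delta$, which we call \emph{geodesic}, are obtained by choosing one arc into each vertex $v\ne p$. A geodesic tree is good if and only if each arc outside it is first met at its head.

Let $T$ be geodesic, let $f\in T$ and $e\notin T$ be arcs into the same vertex $v$, and suppose that the tour meets $f$ before it has met $e$. Then
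\begin{equation}\label{eq:star}
e\text{ is first met at its head}\iff f\text{ is first met at its tail}.
\end{equation}
Indeed, the head of $e$ is in $D_v$, and its tail is not, because $\delta$ is smaller there. If $f$ is first met at its tail, then by \ref{T2} the tour next meets all the halfedges in $D_v$. If $f$ is first met at its head, the tour next meets all the halfedges outside $D_v$.

\emph{Uniqueness.} Let $T\ne T'$ be good. Their tours agree until they first meet an edge $f$ that belongs to only one of them, say to $T$. As $T'$ is good, they meet $f$ at its head, at some vertex $v$. The arc $e$ of $T'$ into $v$ is not in $T$, so it has not been met yet. By \eqref{eq:star}, the tour of $T$ first meets $e$ at its tail, a contradiction.

\emph{Existence.} List the values of $\delta$ at the successive corners of the tour, and take a geodesic tree $T$ whose list is lexicographically largest. Suppose that an arc $e\notin T$ into $v$ is first met at its tail. Let $f$ be the arc of $T$ into $v$, and consider the geodesic tree $T'=T-f+e$. The two tours agree until they first meet $e$ or $f$. If they meet $e$, the tour of $T'$ goes up while that of $T$ stays at the same vertex. If they meet $f$, they do so at its head by \eqref{eq:star}, and the tour of $T$ goes down while that of $T'$ stays at $v$. In both cases $T'$ has a larger list, a contradiction.
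\end{proof}

\subsection{Lengths that depend on the tree}

We now let $a(h)$ depend both on $h$ and on the orientation of its vertex. On a non-orientable surface this orientation depends on $T$. There is then no distance fixed in advance, and the previous proof does not apply.

\begin{proposition}\label{prop:dynamic}
Suppose that lengths may depend on orientations and that $p$ is the root vertex. Then there is exactly one good tree.
\end{proposition}

\begin{proof}
Let $A$ be a subtree containing $p$. A halfedge $h$ at a vertex of $A$ has a height, a length, and a \emph{key}
\[ k(h)=\big(\ell(h)+a(h),\,h\big). \]
Keys are compared lexicographically, using the tour order in the second coordinate. By \ref{T1}, heights, lengths and comparisons of keys do not change when $A$ grows.

In a spanning tree $T$, let $\pi(v)$ be the tail of the edge entering $v\ne p$. The first coordinate of $k(\pi(v))$ is $\ell(v)$. We claim that $T$ is good if and only if
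\begin{equation}\label{eq:key}
k(\pi(v))<k(h)\quad\text{whenever the edge of $h$ is not in $T$ and $\bar h$ is at }v\ne p .
\end{equation}
Condition \eqref{eq:good} always holds when $\bar h$ is at $p$. Otherwise \eqref{eq:good} and \eqref{eq:key} clearly agree unless $\ell(v)=\ell(h)+a(h)$. In that case $h$ is outside $D_v$. By \ref{T2}, the halfedges in $D_v$, which include $\bar h$, form an interval beginning just after $\pi(v)$. Hence $\bar h<h$ if and only if $\pi(v)<h$, and the claim follows.

Consider the following variant of Dijkstra's algorithm. Start with $A=\{p\}$. Among the halfedges leading from $A$ to a vertex outside $A$, take the one with the smallest key, add its edge to $A$, and repeat.

The selected keys increase, since lengths are positive. So vertices are added in order of weakly increasing height. Let $h$ lead from $v'$ to $v\ne p$ along an edge outside the final tree. If $v'$ was added before $v$, then $h$ was available when $\pi(v)$ was selected. Otherwise $\ell(v)\le\ell(v')<\ell(h)+a(h)$. In both cases \eqref{eq:key} holds, so the output is good.

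Conversely, let $T$ satisfy \eqref{eq:key}. List the vertices other than $p$ as $v_1,v_2,\dots$ in increasing order of $k(\pi(v_i))$. Parents precede their children, so $p,v_1,\dots,v_j$ span a subtree $A_j$ of $T$. A halfedge $h$ leading from $A_j$ to $v_i$, with $i>j$, either is $\pi(v_i)$ or belongs to an edge outside $T$. Therefore
\[ k(h)\ge k(\pi(v_i))\ge k(\pi(v_{j+1})), \]
and the algorithm passes from $A_j$ to $A_{j+1}$. By induction its output is $T$.
\end{proof}

\subsection{The two bijections}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Give all halfedges length $1$. In the opening along any spanning tree, the label of a corner is its height minus the height of the root. So \eqref{eq:good2} is the condition $\lambda(s)-\lambda(s')\in\{0,1\}$. Lemma~\ref{lem:open} and Proposition~\ref{prop:static} give the bijection and the statement on distances. Opening preserves the degrees in the dual map, and the leaves are the heads of the edges of $T$. Finally, a map is bipartite if and only if no edge joins two vertices at the same distance from $p$.
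\end{proof}

\begin{proof}[Proof of the bijection in Theorem~\ref{thm:hyper}]
By Lemma~\ref{lem:open}, bicolored blossoming maps satisfying \ref{W1} correspond to rooted hypermaps with a spanning tree, where $p$ is the root vertex. Put
\begin{equation}\label{eq:len}
a(h)=\begin{cases}1&\text{if the approach corner of $h$ is dark,}\\ \omega&\text{if it is light.}\end{cases}
\end{equation}
This depends only on $h$ and on the orientation of its vertex.

Consider an edge of $T$ with tail $h$. If $a(h)=1$, it gives a dark bud and a light leaf. If $a(h)=\omega$, it gives a light bud and a dark leaf. Both stems thus have length $a(h)$, and labels are equal to heights. A halfedge of an edge outside $T$ has the same length as the corresponding side. Hence \ref{W2} is \eqref{eq:good2}, and Proposition~\ref{prop:dynamic} concludes the proof.
\end{proof}

The lengths \eqref{eq:len} are a counterpart of the weights $1$ and $d$ used in the plane in \cite{AMT}. From now on, hypermaps always carry these lengths.

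\section{Long stems}\label{sec:long}

\subsection{Location of long stems}

The following lemma completes the proof of Theorem~\ref{thm:hyper}.

\begin{lemma}
In a well-rooted bicolored blossoming map, a vertex incident to no twisted edge carries no long stem.
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. For each edge at $v$, one side leaves $v$ and the other arrives at $v$. So the tour passes all the corners of $v$ in the same direction of rotation. Go once around $v$ in this direction. The successive changes of label sum to $0$.

If $s$ is the side of an edge run from dark to light and $\bar s$ is the other side, then \ref{W2} gives $\lambda(\bar s)\le\lambda(s)+1$, whichever side comes first.

Suppose that $v$ is dark. Crossing an edge takes us from $s$ to $\bar s$, so the change is at most $1$. It is $1$ at a bud and $-\omega$ at a leaf. Finitely many terms that are at most $1$ cannot compensate $-\omega$, so $v$ has no leaf.

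Suppose that $v$ is light. Crossing an edge takes us from $\bar s$ to $s$, so the change is at least $-1$. It is $-1$ at a leaf and $\omega$ at a bud, so $v$ has no bud.
\end{proof}

\subsection{Necessity of long stems}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In the projective plane, draw $j=2k+2$ lines through a point $o$. They cut it into $j$ faces, arranged cyclically, which we color alternately. Subdivide each line by one new vertex. Around $o$, the two halfedges of a line are $j$ steps apart, and $j$ is even. So for either orientation of $o$, their approach corners have the same color. This color is dark for $k+1$ lines and light for the other $k+1$.

By Lemma~\ref{lem:open}, a blossoming map as in the statement is the opening along some spanning tree directed away from some vertex $p$. Each new vertex other than $p$ has parent $o$, its only neighbor. The edge entering it gives a bud of the color attached to its line. Hence there are at least $k$ buds of each color.

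Any other non-orientable surface is the connected sum of the projective plane with a surface $\Su'$ other than the sphere. Take a one-vertex map of $\Su'$ and double each edge. Coloring the new faces dark gives a one-vertex hypermap. Form the connected sum at $o$ and at this vertex, through two corners of the same color. This inserts an even number of halfedges in one corner of $o$, and the argument is unchanged.
\end{proof}

\begin{remark}\label{rem:pointed}
On an orientable surface the lengths \eqref{eq:len} do not depend on the tree. Proposition~\ref{prop:static} then gives a unique good tree for any pointed vertex. This fails on the projective plane.

Take two lines through $o$, and subdivide them so that the boundary of the dark face reads $o,r_1,v_1,o,r_2,v_2$. Identify $r_1$ and $r_2$ across this face into a vertex $r$. Put $p=o$, and root at $r$ with the orientation for which the halfedges towards $v_1$ and $v_2$ have length $1$. For $i=1,2$, take the tree formed by the edge $or$ of line $i$ and the edges $ov_i$ and $rv_{3-i}$. It gives length $1$ to both halfedges of line $i$ at $o$, and length $\omega$ to those of the other line. The heights of $r,v_i,v_{3-i}$ are $1,1,2$, and all the inequalities \eqref{eq:good} are strict. So both trees are good.
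\end{remark}

\section{Enumerative results for the projective plane}\label{sec:enum}

We first remove the root, by a conjugation argument in the spirit of \cite{Sch,DL}. We then isolate the parts of a hypermap that lie behind long stems. What remains is a cycle carrying trees, which we encode by a walk as in \cite{CMS}.

\subsection{Rerooting}

Let $\Su$ be a surface other than the sphere. Consider an unrooted bicolored one-face map of $\Su$ with a chosen direction of the tour, and with one more leaf than it has buds. Its closure leaves exactly one leaf unmatched. Suppose that this leaf is light and that matched stems have different colors. Then the label decreases by $1$ in a full tour. We call the map \emph{cyclic} if \ref{W2} holds when the tour is started at some corner.

\begin{lemma}\label{lem:reroot}
In a cyclic map, \ref{W2} holds for every starting corner. Deleting the unmatched leaf and rooting in its place is a bijection from cyclic maps to well-rooted bicolored blossoming maps with a light root vertex.
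\end{lemma}

\begin{proof}
Move the starting corner one step forward. Passing a stem only shifts the labels of all sides by a constant. Passing a side $s$, with opposite side $s'$, makes $s$ the last side and lowers its label by $1$. The condition on this edge becomes
\[ -a(s')<\lambda(s')-\lambda(s)+1\le a(s). \]
This is equivalent to the old condition, because $\alpha<\beta$ if and only if $\alpha+1\le\beta$ in $\Z+\omega\Z$. The other edges are not affected.

Now start just after the unmatched leaf. Each bud is then matched with a later leaf, so deleting the unmatched leaf gives a well-rooted map. The inverse adds a leaf in the root corner.
\end{proof}

\subsection{Pockets}

Call a rooted hypermap \emph{short} if its blossoming map has no long stem. An edge of a short hypermap is \emph{blocked} if both its halfedges have length $\omega$. We direct it away from the halfedge that is met first.

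Let $e$ be a blocked edge, and let $q$ be a planar hypermap with a marked directed edge $f$. To \emph{substitute} $q$ into $e$, cut both $e$ and $f$ at their midpoints, place $q$ in a small disc around the midpoint of $e$, and reconnect the loose ends so that directions and colors agree. The dark faces at $e$ and $f$ merge and their degrees add, and the same holds for the light faces. All other faces and all vertices are kept.

\begin{lemma}\label{lem:pocket}
Every rooted hypermap of the projective plane is obtained in exactly one way from a short hypermap by substituting planar hypermaps into some of its blocked edges.
\end{lemma}

\begin{proof}
Let $m$ be a rooted hypermap of the projective plane. Let $T_0$ be the part of its good tree formed by the vertices of integer height. It is the subtree built by the algorithm of Proposition~\ref{prop:dynamic} while the keys have an integer first coordinate.

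The complement of a disc around $T_0$ is a M\"obius band $N$. The halfedges crossed by the tour of $T_0$ give points on $\partial N$. Their lengths are alternately $1$ and $\omega$, because the color changes exactly at each crossing. An edge outside $T_0$ with both ends in $T_0$ is a \emph{chord} of $N$. Points that do not belong to chords are \emph{loose}. By \eqref{eq:good}, loose points have length $\omega$. If there is no loose point, $m$ is short. Assume that there is one.

A chord either cuts a disc off $N$ or is \emph{essential}, that is, closes with $T_0$ into a one-sided curve. In the first case its two approach corners lie on opposite sides of the edge, so its ends have different lengths. In the second case they lie on the same side, so its ends have the same length.

Consider the disc cut off by an inessential chord. It has as many points of length $1$ as of length $\omega$. Each point of length $1$ is joined to a point of length $\omega$ by an inessential chord in the disc. So the disc has no loose point. Hence, if we discard the ends of all inessential chords, the remaining points still alternate in length. A loose point remains, so a point of length $1$ remains too, and there is an essential chord.

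The essential chords cut $N$ into rectangles, each with two sides along chords and two sides on $\partial N$. The interior of a side on $\partial N$ has no remaining point of length $1$. By alternation, it has one loose point if both its ends have length $1$, and none otherwise. The two ends of an essential chord have the same length, so a rectangle has either no loose point or one on each of these two sides.

All vertex degrees are even, so each connected component of the graph induced outside $T_0$ is attached to $T_0$ by an even, nonzero number of edges. Thus a rectangle with two loose points contains exactly one component. This component, with its inner faces, lies in a disc crossed by exactly two edges. Replace it and these two edges by a single edge. Doing so in each rectangle gives a hypermap $m_0$, from which $m$ is obtained by substitutions into the new edges.

The halfedges that we have reconnected have length $\omega$. So the algorithm performs the same steps on $m$ and on $m_0$ while the keys have an integer first coordinate. Hence $T_0$ is the good tree of $m_0$, the hypermap $m_0$ is short, and the new edges are blocked.

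Conversely, make substitutions into blocked edges of any short hypermap. By the same argument, the vertices of integer height in the result are exactly the original vertices. The construction above therefore recovers the short hypermap and the substituted pieces.
\end{proof}

\subsection{The cycle as a walk}

\begin{proof}[Proof of Theorem~\ref{thm:rp2}]
By Theorem~\ref{thm:hyper} and Lemma~\ref{lem:reroot}, short hypermaps rooted at a light corner correspond to cyclic maps whose buds are dark and whose leaves are light. For such maps the conditions on matched stems are automatic and the labels are integers. The number of leaves is the number of vertices of the hypermap. The unmatched leaf raises the degree of the root face by one, as in the definition of $L$. By Lemma~\ref{lem:pocket}, $L$ counts these cyclic maps with optional substitutions into the blocked edges.

A one-face map of the projective plane is a one-sided cycle with trees attached. The tour goes around the cycle twice in the same direction. By Lemma~\ref{lem:reroot}, we may check \ref{W2} in a tree by starting the tour outside it. The condition says that the label changes by at least $-1$ across a subtree with a dark top vertex, and by at most $0$ across a subtree with a light one. Let $z$ mark the change of label. Then $x(z)$ and $y(z)$ in \eqref{eq:trees} count what can be attached, at one position, to a light and to a dark vertex respectively.

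Let the cycle have $2n$ edges. Both sides of $n$ of them are run from light to dark. These are exactly the duals of the blocked edges, and \ref{W2} imposes nothing on them. Both sides of the other $n$, which we call \emph{open}, are run from dark to light. Between two consecutive open edges lie a light vertex, an edge dual to a blocked edge, and a dark vertex. Let $z_1$ and $z_2$ mark the changes of label on the two sides of this piece. A dark vertex of degree $k$ contributes $\Delta_k(y(z_1),y(z_2))$, and a light vertex of degree $l$ contributes $\Delta_l(x(z_1),x(z_2))$. A substitution contributes $H_{ij}$ and raises the two degrees to $k+i$ and $l+j$. So the piece is counted by $K(z_1,z_2)$, which is symmetric in $z_1$ and $z_2$.

Mark one of the $2n$ sides of the open edges, and start the tour just before it. Let $\lambda_0=0,\lambda_1,\dots,\lambda_{2n-1}$ be the labels of these sides in order, and put $\lambda_{2n}=\lambda_0-1$. Condition \ref{W2} reads
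\[ \lambda_i-\lambda_{i+n}\in\{0,1\}\qquad(0\le i<n), \]
and it then holds for $i=n$ as well. For $0\le i\le n$, the pair $(\lambda_i,\lambda_{i+n})$ is therefore determined by its sum $\sigma_i$: it equals $(\lceil\sigma_i/2\rceil,\lfloor\sigma_i/2\rfloor)$.

The pair at $i=n$ must be $(\lambda_n,\lambda_0-1)$, which is equivalent to $\sigma_n=\sigma_0-1$. The normalization $\lambda_0=0$ is equivalent to $\sigma_0\in\{0,-1\}$. A step $\sigma_{i+1}-\sigma_i=2j$ changes the pair by $(j,j)$. A step $2j+1$ changes it by $(j+1,j)$ if $\sigma_i$ is even, and by $(j,j+1)$ if $\sigma_i$ is odd. As $K$ is symmetric, the steps have generating series $\kappa(\xi)$ whatever the value of $\sigma_i$.

The marked objects are thus counted by $2[\xi^{-1}]\kappa(\xi)^n$. A cyclic map has no nontrivial automorphism, since the unmatched leaf and the direction of the tour define a root. So each object has $2n$ distinct markings, and
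\[ L=\sum_{n\ge1}\frac1n\,[\xi^{-1}]\,\kappa(\xi)^n. \qedhere \]
\end{proof}

For example, the coefficient of $t^2d_3w_4$ in $L$ is $3$: there are three rooted gluings of a dark and a light triangle into a projective plane. Two come from $H_{00}$. The third comes from the term $t$ of $H_{11}$, and needs a long stem.

\begin{corollary}\label{cor:alg}
The series $L$ determines the number of rooted hypermaps of the projective plane with any prescribed dark and light degrees. If only finitely many of the $d_k$ and $w_k$ are nonzero, $L$ is algebraic.
\end{corollary}

\begin{proof}
Let $F$ be the series of hypermaps of the projective plane rooted at a light corner, each weight being divided by the number of edges. Then
\[ L=\sum_k k\,w_{k+1}\,\frac{\partial F}{\partial w_k}. \]
This operator is injective on polynomials in the $w_k$ without constant term. Indeed, index monomials by partitions, ordered lexicographically within each size. The leading monomial of the image is obtained from the leading monomial of the argument by increasing its largest part, and it has no other preimage. So $F$ is recovered from $L$ by a triangular system.

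Now let the degrees be bounded. By \eqref{eq:trees}, $x$ and $y$ are Laurent polynomials whose coefficients are algebraic series. Deleting the marked edge shows that $H_{ij}$ counts planar hypermaps with a Dobrushin boundary, and these series are algebraic for bounded degrees \cite[Chapter~8]{Eyn}, \cite{AB}. Only finitely many $H_{ij}$ occur in $K$. So $\kappa$ is a Laurent polynomial with algebraic coefficients.

Multiply all face weights by a variable $\varepsilon$, so that $\kappa$ vanishes at $\varepsilon=0$. As in \cite{BF}, Hensel's lemma gives
\[ 1-\kappa(\xi)=P(\xi)\prod_i\Big(1-\frac{\xi_i}{\xi}\Big), \]
where $P$ is a polynomial in $\xi$ equal to $1$ at $\varepsilon=0$, and the $\xi_i$ are the roots of $\kappa=1$ that vanish at $\varepsilon=0$. Theorem~\ref{thm:rp2} becomes $L=\sum_i\xi_i$, which is algebraic.
\end{proof}

\end{document}
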